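\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Non-monogenic quartic fields with no local obstruction]
{A short proof that a positive proportion of quartic fields are
non-monogenic without local obstruction}
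\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alp\"oge, Bhargava, and Shnidman that,
in each signature, a positive proportion of quartic fields fail to be monogenic,
or even to arise from an integral binary quartic form, although there is no
local obstruction. The proof uses quadratic extensions of one fixed real
quadratic field. A second short argument gives the same conclusion for
$S_4$-fields. Neither argument involves elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

Alp\"oge, Bhargava, and Shnidman~\cite{ABS4}, building on their
work~\cite{ABS3} on cubic fields, showed that the local-to-global principle for
monogenicity fails for a positive proportion of quartic fields. Here we give a
short proof of their theorem which is independent of the cubic case and treats
the three signatures at once.

\begin{theorem}[\cite{ABS4}]\label{thm:mono}
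Fix $r\in\{0,2,4\}$, and order the isomorphism classes of quartic fields having
$r$ real embeddings by absolute discriminant. Those that have no local
obstruction to being monogenic, but are not monogenic, have positive lower
density.
\end{theorem}

The terms are defined as follows. The \emph{index form} of a number field $L$ of
degree $n$ is the polynomial
$f_L(\alpha)=\det(1,\alpha,\dots,\alpha^{n-1})$ on $\cO_L/\Z$, the determinant
being taken in a fixed $\Z$-basis of $\cO_L$. The field $L$ is \emph{monogenic}
if $\cO_L=\Z[\alpha]$ for some $\alpha$, that is, if one of the two equations
$f_L=1$ and $f_L=-1$ is soluble over $\Z$. It has \emph{no local obstruction to
being monogenic} if one of these two equations is soluble over every $\Z_p$.

As in \cite{ABS4}, the proof also rules out a weaker property. A binary quartic
form $F=ax^4+bx^3y+cx^2y^2+dxy^3+ey^4$ determines a ring $R_F$ of discriminant
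$\Disc(F)$, whose standard basis is
\[
1,\quad a\theta,\quad a\theta^2+b\theta,\quad a\theta^3+b\theta^2+c\theta,
\qquad\text{where } F(\theta,1)=0;
\]
see \cite{BM,Wood}. A quartic field $L$ is \emph{binary} if $\cO_L\simeq R_F$
for some $F$ over $\Z$. It has \emph{no local obstruction to being binary} if
there is a generator $\omega$ of $\wedge^4\cO_L$ such that, for every $p$, some
form $F$ over $\Z_p$ admits an isomorphism $R_F\to\cO_L\otimes\Z_p$ sending the
wedge of the standard basis to~$\omega$.

\begin{theorem}[\cite{ABS4}]\label{thm:binary}
Theorem~$\ref{thm:mono}$ also holds with ``binary'' in place of ``monogenic''.
\end{theorem}

Taking $F$ to be the homogenized characteristic polynomial of a generator, we
see that a monogenic field is binary, and that a field with no local obstruction
to being monogenic has none to being binary. Moreover, the number of quartic
fields of absolute discriminant at most $X$ is $O(X)$, by Bhargava~\cite{Bh}
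(see \cite{Baily,CDO,Wong} for Galois groups other than $S_4$). Both theorems
therefore follow from the next statement, for $r=0,2,4$ and all large $X$:
\begin{equation}\label{goal}
\parbox{0.85\textwidth}{\itshape There are $\gg X$ non-isomorphic quartic fields
$L$, with $r$ real embeddings and $|\Disc(L)|\ll X$, that are not binary and
have no local obstruction to being monogenic.}
\end{equation}

The fields with which we prove \eqref{goal} have a quadratic subfield, whereas
those constructed in \cite{ABS4} have Galois group $S_4$. The Galois group is
not part of the theorems stated there, but it too can be recovered quickly.

\begin{theorem}\label{thm:S4}
Statement \eqref{goal}, and hence Theorems~$\ref{thm:mono}$
and~$\ref{thm:binary}$, remain true if one counts only $S_4$-quartic fields.
\end{theorem}

\subsection*{Methods}
To our knowledge, the only previous proof of Theorems~\ref{thm:mono}
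and~\ref{thm:binary} is the one in \cite{ABS4}. It compares $3$-descent on
Mordell curves with the average size of their $2$-Selmer groups, which comes
from the circle method. It also uses formulas for the number of cubic fields of
given discriminant, the parametrization of quartic rings, statistics of unit
signatures for $r=0$ and $r=4$, and an extension of a theorem of Klagsbrun for
$r=4$.

Our starting point is the known fact that the quadratic extensions of a single
quadratic field $k$ already make up a positive proportion of all quartic fields
(cf.\ \cite{Baily,CDO}). If such an extension is binary, then its discriminant
is that of a reducible monic cubic polynomial, and very few integers are of this
shape. On the other hand, if the small primes ramify in $k$ and then split in
the extension, we show that the index form represents every unit of every
$\Z_p$. The only results needed for \eqref{goal} are the Lang--Weil estimate and
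the classical count of ideals in a ray class.

The global half of this argument has close precedents. That a binary quartic
ring has a monogenic cubic resolvent is due to Wood~\cite{Wood}, and is also the
basis of \cite{ABS4}; we need only the underlying identity of discriminants.
For monogenic dihedral fields, a restriction on the discriminant of the kind we
use was found by Kable~\cite{Kable}, and dihedral fields with monogenic
resolvent were counted by conductor by Tsang and Xiao~\cite{TX}. What we add is
the local analysis, and the observation that the two halves together give
Theorems~\ref{thm:mono} and~\ref{thm:binary}.

For Theorem~\ref{thm:S4} we follow \cite{ABS4} in adjoining square roots to
cubic fields $K$, and in using units of mixed signature when $r=0$. However, we
let the square root ramify at a variable set of auxiliary primes. Each binary
quartic field so obtained yields a different small value of $f_K$, and a cubic
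form of large discriminant has boundedly many small values at primitive points.
The idea of deducing failures of the Hasse principle from such a bound is due to
Akhtari and Bhargava~\cite{AB}, who applied it to Thue equations and thereby to
non-maximal cubic orders.

\subsection*{Contents}
In \S\ref{sec:prelim}, we prove one lemma on discriminants and one on index
forms. We construct our fields in \S\ref{sec:construction} and count them in
\S\ref{sec:proof}, which completes the proof of Theorems~\ref{thm:mono}
and~\ref{thm:binary}. The rest of the paper concerns only
Theorem~\ref{thm:S4}. It is proved in \S\ref{sec:S4}, using a $2$-adic lemma
established in \S\ref{sec:aux}.

\section{Preliminaries on discriminants and index forms}\label{sec:prelim}

\begin{lemma}\label{lem:disc}
Let $L$ be a binary quartic field.
\begin{enumerate}
\item[(a)] If $L$ has a quadratic subfield, then $\Disc(L)=u^2(v^2-4u)$ for some
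$u,v\in\Z$.
\item[(b)] If $L$ is an $S_4$-field with cubic resolvent field $K$, then
$\Disc(L)=f_K(\rho)^2\Disc(K)$ for some $\rho\in\cO_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cO_L\simeq R_F$. The roots $\theta_1,\dots,\theta_4$ of $F(x,1)$ are the
conjugates of a generator of $L$. The classical resolvent
\[
g(x)=x^3-cx^2+(bd-4ae)x-(ad^2+b^2e-4ace)\in\Z[x]
\]
has roots $\rho=a(\theta_1\theta_2+\theta_3\theta_4)$,
$\rho'=a(\theta_1\theta_3+\theta_2\theta_4)$, and
$\rho''=a(\theta_1\theta_4+\theta_2\theta_3)$. Since
$\rho-\rho'=a(\theta_1-\theta_4)(\theta_2-\theta_3)$, and similarly for the
other differences, we have $\Disc(g)=\Disc(F)=\Disc(L)$. This gives (b), where
$K=\Q(\rho)$.

In case (a), the Galois group preserves a partition of the $\theta_i$ into two
pairs. So $g$ has a rational root, which must be an integer. After a
translation, $g=x(x^2+vx+u)$, and this has discriminant $u^2(v^2-4u)$.
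\end{proof}

\begin{corollary}\label{cor:sparse}
Only $O(X^{1/2}\log X)$ integers in $[-X,X]$ are discriminants of binary quartic
fields having a quadratic subfield.
\end{corollary}

\begin{proof}
If $0<|u^2(v^2-4u)|\le X$, then $1\le|u|\le X^{1/2}$, and $v^2$ lies in an
interval of length $2X/u^2$ determined by $u$. This leaves $O(X^{1/2}/|u|)$
values of $v$. Now sum over $u$.
\end{proof}

We next give two sufficient conditions for local solubility.

\begin{lemma}\label{lem:local}
There is an absolute constant $p_0\ge3$ such that the index form of a quartic
field $L$ represents every unit over $\Z_p$ in each of the following cases:
\begin{enumerate}
\item[(a)] $p>p_0$, and $p$ is unramified in $L$;
\item[(b)] some prime of $L$ above $p$ has ramification index $2$, and, if
$p=2$, there are at most two primes of $L$ above $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\cO_L/p\cO_L$, and let $f$ be the reduction of $f_L$, viewed as a
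polynomial on~$A$. By Hensel's lemma, it is enough to find a smooth
$\F_p$-point on $f=c$ for each $c\in\F_p^\times$.

(a) We have $A\otimes\overline{\F}_p\simeq\overline{\F}_p^{\,4}$, and in these
coordinates $f$ is a nonzero multiple of the Vandermonde determinant
$\prod_{i<j}(x_i-x_j)$. As a polynomial in $w$, the form $cw^6-f$ is Eisenstein
at $x_1-x_2$. Hence $f=c$ is a geometrically irreducible sextic hypersurface in
affine $4$-space. By Lang--Weil~\cite{LW} it has $p^3+O(p^{5/2})$ points over
$\F_p$, with an absolute implied constant, so it has a point once $p_0$ is
large enough. By Euler's identity, $\sum x_i\,\partial f/\partial x_i=6c\ne0$ at
this point, which is therefore smooth.

(b) The splitting type of $p$ is $(1^211)$, $(1^22)$, $(1^21^2)$, or $(2^2)$,
and the first is excluded if $p=2$. We can thus choose \emph{distinct} monic
irreducible polynomials $g_i\in\F_p[T]$ whose degrees are the residue degrees of
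the primes above $p$. If $e_i$ are the ramification indices, then
$A\simeq\F_p[T]/(\prod g_i^{e_i})$. So $A$ has a generator, and $f$ takes a
nonzero value on $A$.

Write $A=\kappa[\eps]/(\eps^2)\times B$, with $\kappa$ a finite field and $B$
possibly zero. The $j$th power of $(y+x\eps,z)$ is
$(y^j+jy^{j-1}x\eps,z^j)$. It is obtained from the $j$th power of $(y+\eps,z)$
by multiplying the $\eps$-coordinate by $x$, which is an $\F_p$-linear map of
determinant $\Nm_{\kappa/\F_p}(x)$. We thus have the polynomial identity
\[
f(y+x\eps,z)=\Nm_{\kappa/\F_p}(x)\,f(y+\eps,z).
\]
As $f$ takes a nonzero value, we may fix $y,z$ with $f(y+\eps,z)\ne0$. The norm
is surjective, so $f=c$ for some $x\in\kappa^\times$. This point is smooth,
because the differential of the norm at $x$ is the nonzero map
$\xi\mapsto\Nm(x)\Tr(\xi/x)$.
\end{proof}

\section{Construction of locally unobstructed quartic fields}
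\label{sec:construction}

Let $P$ be the product of the primes $p\le p_0$, and let $k=\Q(\sqrt P)$. This
field has discriminant $4P$, so its ramified primes are exactly the primes
$p\le p_0$. Set
\[
\delta_0=1-4P,\qquad 1+4P\sqrt P,\qquad\text{or}\qquad 1
\]
according as $r=0$, $2$, or $4$. Then $\delta_0$ is positive at exactly $r/2$ of
the real places of $k$. Let $\cC$ be the ray class of $(\delta_0)$ modulo $4P$
and both real places. Each integral ideal $\fa\in\cC$ has a generator
$\delta\equiv1\pmod{4P}$ with the same signs as $\delta_0$. For each squarefree
$\fa\ne(1)$ in $\cC$, choose such a generator and put
\[
L_\fa=k(\sqrt\delta).
\]
This is a quartic field with $r$ real embeddings.

\begin{proposition}\label{prop:unob}
The extension $L_\fa/k$ has relative discriminant $\fa$, and so
$|\Disc(L_\fa)|=16P^2\Nm(\fa)$. The field $L_\fa$ has no local obstruction to
being monogenic.
\end{proposition}

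\begin{proof}
If $\fp\mid P$ is a prime of $k$, then $\delta\equiv1\pmod{4\fp}$, so $\delta$
is a square in $k_\fp$ and $\fp$ splits in $L_\fa$. Any other prime of $k$ is
odd. It ramifies in $L_\fa$ if and only if it divides $\fa$, and then it
ramifies tamely. This gives the discriminant.

It also shows that every $p\le p_0$ has splitting type $(1^21^2)$ in $L_\fa$,
so that Lemma~\ref{lem:local}(b) applies. A prime $p>p_0$ is unramified in $k$,
so its ramification indices in $L_\fa$ are at most~$2$, and either (a) or (b)
applies. Thus the index form of $L_\fa$ represents $1$ over every $\Z_p$.
\end{proof}

\section{Proof of Theorems \ref{thm:mono} and \ref{thm:binary}}\label{sec:proof}

The number of integral ideals of norm at most $X$ in a ray class of $k$ is
asymptotic to $\lambda X$, where $\lambda>0$ depends only on $k$ and the modulus
\cite[Ch.~VI, \S3]{Lang}. By M\"obius inversion and dominated convergence, the
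number of squarefree $\fa\in\cC$ of norm at most $X$ is therefore asymptotic to
\[
\lambda X\sum_{(\fb,P)=1}\frac{\mu(\fb)}{\Nm(\fb)^2}
=\lambda X\prod_{\fp\nmid P}\bigl(1-\Nm(\fp)^{-2}\bigr)\gg X.
\]

If $L_\fa$ is binary and $\Nm(\fa)\le X$, then Corollary~\ref{cor:sparse} and
Proposition~\ref{prop:unob} leave only $O(X^{1/2}\log X)$ possibilities for
$\Nm(\fa)$. The number of ideals of norm $m$ is at most the number of divisors
of $m$, which is $O(m^{1/4})$. So only $o(X)$ of our ideals give binary fields.

Finally, an isomorphism $L_\fa\simeq L_\fb$ restricts to an automorphism of $k$
that carries $\fa$ to $\fb$, these being the relative discriminants. Each field
thus arises from at most two ideals. Together with
Proposition~\ref{prop:unob}, this proves \eqref{goal}, and hence
Theorems~\ref{thm:mono} and~\ref{thm:binary}. \qed

\section{Proof of Theorem \ref{thm:S4}: fields with Galois group
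\texorpdfstring{$S_4$}{S4}}\label{sec:S4}

We use the following three results.

\begin{enumerate}
\item[(I)] \emph{Thue inequalities} (Evertse--Gy\H{o}ry~\cite{EG}; see also
\cite[Thm.~1.1]{Akhtari}). There is an absolute constant $C$ with the following
property. If $f$ is an irreducible integral binary cubic form and $|\Disc(f)|$
is large enough in terms of $M$, then $|f(x,y)|\le M$ has at most $C$ solutions
in coprime integers.

\item[(II)] \emph{Cubic fields.} Fix a signature, and fix splitting types other
than $(1^3)$ at finitely many primes. There are $\gg X$ cubic fields of absolute
discriminant at most $X$ that satisfy these conditions and have no totally
ramified prime (\cite{DH}, \cite[Thm.~8]{BST}). In the complex case, at least
$50\%$ of them have odd class number. In the totally real case, at least $75\%$
have odd class number and at least $75\%$ have a unit of mixed signature
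\cite[Cors.~3 and~10, and the remark after the latter]{BV}.

\item[(III)] \emph{Quartic fields with given resolvent} (\cite{Baily},
\cite[\S2]{CT}). Let $K$ be a non-Galois cubic field, and let
$\alpha\in K^\times$ be a non-square whose norm is a square. The Galois closure
of $K(\sqrt\alpha)$ is then the Galois closure of an $S_4$-quartic field $L$
with cubic resolvent field $K$, and
$\Disc(L)=\Disc(K)\Nm(\fd_{K(\sqrt\alpha)/K})$, where $\fd$ denotes the relative
discriminant.
\end{enumerate}

Fix $t$ with $2^{t-3}>C+1$, and fix distinct primes $q_1,\dots,q_t>p_0$ with
product $Q$. Consider the cubic fields $K$, complex if $r=2$ and totally real
otherwise, such that:
\begin{itemize}
\item $2$ is inert, each odd $p\le p_0$ has type $(1^21)$, each $q_i$ splits
completely, and no prime is totally ramified;
\item the class number $h$ is odd and, if $r=0$, there is a unit $\eta$ of mixed
signature.
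\end{itemize}
By (II), there are $\gg X$ such fields with $|\Disc(K)|\le X$. They are not
Galois, since $3$ has type $(1^21)$. If $r=0$, we may assume $\Nm(\eta)=1$ after
changing the sign of $\eta$. If $r\ne0$, we put $\eta=1$.

\subsection*{Many quartic fields with resolvent $K$}
Choose a prime $\fq_i$ of $K$ above $q_i$, write $\fq_i^h=(\pi_i)$, and set
$\alpha_i=\pi_i\Nm(\pi_i)$. This element has norm $\Nm(\pi_i)^4$ and is a unit
away from $q_i$. Its valuation is $2h$ at $\fq_i$, and is the odd number $h$ at
the other two primes above $q_i$.

Sending $I\subset\{1,\dots,t\}$ to the signs of $\prod_{i\in I}\alpha_i$ defines
a homomorphism from $\F_2^t$ to a group of order at most $8$. Hence this product
is totally positive for more than $C$ nonempty sets $I$. For each of them, let
$L_I$ be the quartic field attached by (III) to
$\alpha=\eta\prod_{i\in I}\alpha_i$. The odd part of $\fd_{K(\sqrt\alpha)/K}$ is
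the product of the primes at which $\alpha$ has odd valuation, and its even part
divides $4$, as $\alpha$ is a unit at $2$. Therefore
\begin{equation}\label{eq:discLI}
\Disc(L_I)=2^{b_I}q_I^2\Disc(K),\qquad\text{where } q_I=\prod_{i\in I}q_i
\text{ and } 0\le b_I\le6.
\end{equation}
If $r=2$, then $\Disc(L_I)<0$. Otherwise $\Disc(L_I)>0$, and $L_I$ is totally
real exactly when $\alpha$ is totally positive, that is, when $r=4$. So $L_I$
has $r$ real embeddings in every case.

\subsection*{No $L_I$ has a local obstruction}
Let $p$ be an odd prime ramified in $L_I$; by \eqref{eq:discLI}, this includes
every odd $p\le p_0$. If $p\nmid Q$, then $p$ divides $\Disc(L_I)$ exactly once.
If $p\mid Q$, then $p$ is unramified in $K$, so its inertia group lies in
$V_4=\ker(S_4\to S_3)$; being tame, that group is cyclic, and so has order $2$.
In either case some prime above $p$ has ramification index $2$. By
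Lemma~\ref{lem:local}, the index form of $L_I$ thus represents both $1$ and $-1$
over $\Z_p$ for every odd $p$.

Since $2$ is inert in $K$, a decomposition group at $2$ contains a $3$-cycle,
and its inertia subgroup lies in $V_4$. The inertia group is normalized by the
$3$-cycle, so it is trivial or all of $V_4$. Hence $2$ has type $(13)$ or
$(1^4)$ in $L_I$. Also $2^8\nmid\Disc(L_I)$, by \eqref{eq:discLI}.
Lemma~\ref{lem:two} below now shows that the index form represents $1$ or $-1$
over $\Z_2$. So $L_I$ has no local obstruction to being monogenic.

\subsection*{Some $L_I$ is not binary}
The index form $f_K$ is an irreducible binary cubic form of discriminant
$\Disc(K)$. If $L_I$ is binary, then Lemma~\ref{lem:disc}(b) and
\eqref{eq:discLI} give integers $x,y$ with $|f_K(x,y)|=2^jq_I$, where
$0\le j\le3$. As $q_I$ is squarefree, $\gcd(x,y)$ is a power of $2$, and
dividing by it we may assume that $x$ and $y$ are coprime. Different sets $I$
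have different $q_I$, and so give different coprime solutions of
$|f_K(x,y)|\le8Q$. By (I), at most $C$ of the $L_I$ are binary once
$|\Disc(K)|$ is large, and so at least one is not.

Thus all but finitely many of our fields $K$ are resolvents of an $S_4$-field
$L$ of the kind required in \eqref{goal}, with $|\Disc(L)|\le64Q^2|\Disc(K)|$.
Since $L$ determines $K$, Theorem~\ref{thm:S4} follows. \qed

\section{An auxiliary result on index forms over
\texorpdfstring{$\Z_2$}{Z2}}\label{sec:aux}

\begin{lemma}\label{lem:two}
Let $L$ be a quartic field in which $2$ has splitting type $(13)$ or $(1^4)$,
and suppose that $2^8\nmid\Disc(L)$. Then $f_L$ represents $1$ or $-1$ over
$\Z_2$.
\end{lemma}

\begin{proof}
Let $A=\cO_L\otimes\Z_2$. The elements $\theta$ with $A=\Z_2[\theta]$ span $A$
as a $\Z_2$-module. Indeed, in type $(1^4)$ they include $\pi$, $\pi+1$,
$\pi+\pi^2$, and $\pi+\pi^3$, where $\pi$ is a uniformizer. In type $(13)$ they
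fill $12$ of the $16$ classes of $A/2A=\F_2\times\F_8$. If $\Tr(A)$ were
contained in $4\Z_2$, then $4^4$ would divide $\Disc(L)$. So some generator
$\theta$ has $4\nmid\Tr(\theta)$, and then $s=4/\Tr(\theta)$ lies in $2\Z_2$.

Let $\theta_1,\dots,\theta_4$ be the conjugates of $\theta$, and let
$\sigma_1,\sigma_2,\sigma_3$ be the three products
$(\theta_i+\theta_j)(\theta_l+\theta_m)$ with $\{i,j,l,m\}=\{1,2,3,4\}$. Their
elementary symmetric functions lie in $\Z_2$, and their sum
$2\sum_{i<j}\theta_i\theta_j$ is even. Comparing Vandermonde determinants and
pairing complementary factors, we find
\[
\frac{f_L(\theta+s\theta^2)}{f_L(\theta)}
=\prod_{i<j}\bigl(1+s(\theta_i+\theta_j)\bigr)
=\prod_{n=1}^3\bigl(5+s^2\sigma_n\bigr)\equiv5\pmod 8.
\]
One of the units $f_L(\theta)$ and $f_L(\theta+s\theta^2)$ is therefore
congruent to $\pm1\pmod 8$. Every element of $1+8\Z_2$ is the sixth power of a
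unit, and $f_L$ is homogeneous of degree $6$, so we obtain the value $\pm1$ by
rescaling.
\end{proof}

\end{document}
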